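\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spr}{\mathsf{spr}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\spar}{\mathsf{spar}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Disj}{\mathrm{Disj}}
\newcommand{\HD}{\mathrm{HD}_1^n}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\ETHR}{\mathrm{ETHR}}

\title{Spiky Rank and Sign Spiky Rank Beyond the Logarithmic Barrier}
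\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambardzumyan, Myasnikov, Riazanov, Shirley and Shraibman introduced spiky rank and proved lower bounds of order up to $\log N$ for explicit $N\times N$ matrices. For the sign version, where only the signs of the entries have to be reproduced, their bound is $\Omega(\log N/\log\log N)$.

We prove that the sign spiky rank of Inner Product is $\Omega(\log^2N/\log\log N)$, and that the same holds for every sufficiently good spectral expander. It follows that Inner Product on $n$-bit strings needs $\Omega(n^2/\log n)$ gates in threshold-of-exact-threshold circuits with arbitrary weights. We also show that the $1$-Hamming Distance matrix has spiky rank $\Theta(\log N)$, and that the spiky rank of a Boolean matrix is at least logarithmic in its $\gamma_2$-norm. These results are unconditional. Finally, we raise the exponent in the recent conditional lower bound for Disjointness from $0.0405$ to $0.0427$, under the same assumption.
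\end{abstract}

\section{Introduction}

Many circuit lower bounds are proved by showing that each gate is a simple matrix and that the target matrix is not a short sum of simple matrices. Ordinary rank cannot play this role for gates with large weights, because one equality test already has full rank. Blocky rank \cite{HHH23} and spiky rank \cite{HMRSS26} avoid the problem by counting an equality test as a single term.

\begin{definition}[Blocky and Spiky Matrices]\label{def:matrices}
A matrix $S$ is \textbf{spiky} if there are labelings $a$ of its rows and $b$ of its columns, and vectors $u,v$, such that
\[
S(x,y)=\mathbf 1[a(x)=b(y)]\cdot u(x)\,v(y).
\]
It is \textbf{blocky} if this holds with $u$ and $v$ equal to all-ones vectors.
\end{definition}

\begin{definition}[Blocky, Spiky and Sign Spiky Rank]
The \textbf{spiky rank} $\spr(M)$ is the least number of spiky matrices that sum to $M$. The \textbf{blocky rank} $\br(M)$ is the least number of blocky matrices whose span contains $M$.

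A real matrix $P$ \emph{sign-represents} a Boolean matrix $M$ if $P$ is positive on the $1$-entries of $M$ and negative on its $0$-entries. The \textbf{sign spiky rank} $\spr_\pm(M)$ is the least spiky rank of such a $P$.
\end{definition}

We have $\spr_\pm(M)-1\le\spr(M)\le\br(M)$, so a lower bound on $\spr_\pm$ bounds all three measures.

\subsection{Motivations and Earlier Work}\label{sec:earlier}

Throughout, $N=2^n$ for matrices indexed by $n$-bit strings. We consider $\IP_n(x,y)=\sum_ix_iy_i\bmod 2$, the Disjointness matrix $\Disj_n(x,y)=\mathbf 1[x\wedge y=0^n]$, and the adjacency matrix $\HD$ of the Hamming cube.

\paragraph{Spiky rank.}
The paper \cite{HMRSS26} shows that lower bounds on spiky rank yield lower bounds on matrix rigidity and on depth-2 ReLU circuits. Its explicit bounds are $\Omega(\log N)$ for certain expanders, $\Omega(\sqrt n)$ for $\HD$, and $\Omega(n/\log n)$ for $\IP_n$ and $\Disj_n$. Its framework cannot go past $\log N$. It asks for a superlogarithmic bound, in particular for $\IP_n$ or $\Disj_n$, and it asks whether $\spr(\HD)=\Omega(n)$.

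\paragraph{Depth-2 linear circuits.}
A sum of $r$ spiky matrices is a depth-2 linear circuit with at most $2rN$ wires (Fact~\ref{fact:weight}; see \cite{AL25} for the blocky case). Wire lower bounds therefore apply to spiky rank. The superconcentrator bound of Radhakrishnan and Ta-Shma \cite{RT00} gives $\Omega(\log^2N/\log\log N)$ for real matrices with no vanishing minor, such as Cauchy matrices. For the Hadamard matrix, the best unconditional wire bound we know is $\Omega(N\log N)$ \cite{AKW90}.

Much more is known conditionally. Assuming a theorem from an OpenAI preprint \cite{Ope26}, Tomar \cite[Theorems A and C]{Tom26} proves wire bounds which give
\begin{equation}\label{eq:tomar}
\spr(\IP_n)\ge N^{(\sqrt2-1)/2}-1
\qquad\text{and}\qquad
\spr(\Disj_n)\ge N^{(\sqrt{10}-3)/4-o(1)}.
\end{equation}
Tomar credits the Hadamard case to earlier public notes.

\paragraph{Sign spiky rank.}
These wire bounds concern one prescribed matrix, while $\spr_\pm$ is a minimum over all matrices with a prescribed sign pattern. The difference can be large. The matrix $\frac12-\langle x,y\rangle$ shows that $\spr_\pm(\Disj_n)\le n+1$, in contrast to \eqref{eq:tomar}. The best explicit lower bound on $\spr_\pm$ that we know in the literature, conditional or not, is the $\Omega(n/\log n)$ bound of \cite{HMRSS26}. That paper also asks for the sign spiky rank of spectral expanders.

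\subsection{Results}

Table~\ref{tab:results} lists our bounds. Only the last row is conditional. We do not improve the conditional bound \eqref{eq:tomar} on the exact spiky rank of $\IP_n$, and our unconditional bounds do not reach the $\omega(\log^{5/2}N)$ target that \cite{HMRSS26} sets for ReLU circuits.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Quantity & Earlier & This paper\\
\midrule
$\spr_\pm(\IP_n)$ & $\Omega(n/\log n)$ \cite{HMRSS26} & $\Omega(n^2/\log n)$\\
$\spr_\pm$ of an $(N,d,\lambda)$-expander & asked in \cite{HMRSS26} & $\Omega\big(\log^2\frac d\lambda\big/\log\log\frac d\lambda\big)$\\
$\spr(\HD)$ & $\Omega(\sqrt n)$ \cite{HMRSS26} & $\Theta(n)$\\
$\spr(\Disj_n)$, conditional & $\Omega(N^{0.0405})$ \cite{Tom26} & $\Omega(N^{0.0427})$\\
\bottomrule
\end{tabular}
\caption{Bounds for specific matrices.}\label{tab:results}
\end{table}

\subsubsection{Bounds for Sign Spiky Rank}

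Our main theorem applies to every Boolean matrix that is close to a constant matrix in the spectral norm. We write $J$ for the all-ones matrix.

\begin{theorem}\label{thm:main}
Let $M\in\{0,1\}^{N\times N}$ and $p\in(0,\frac12]$, and suppose that $\kappa=pN/\|M-pJ\|$ is at least $4$. Then
\[
\spr_\pm(M)\ge\Omega\!\left(\frac{\log^2\kappa}{\log\log\kappa}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:ip}
$\spr_\pm(\IP_n)\ge\Omega(n^2/\log n)$. Hence also $\spr(\IP_n)\ge\Omega(n^2/\log n)$.
\end{corollary}

\begin{corollary}\label{cor:exp}
If $G$ is an $(N,d,\lambda)$-spectral expander with $4\lambda\le d\le N/2$, then its adjacency matrix satisfies $\spr_\pm(M_G)\ge\Omega\big(\log^2(d/\lambda)/\log\log(d/\lambda)\big)$.
\end{corollary}

Corollary~\ref{cor:ip} answers the question of \cite{HMRSS26} about Inner Product without any assumption, and for a stronger measure than was asked.

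The argument of \cite{HMRSS26} passes to a submatrix that avoids the small blocks of all $r$ spiky matrices. This shrinks the matrix by a factor $2^{\Theta(r)}$, which is why it stops at $r\approx\log N$. We avoid only the blocks whose sizes lie in one narrow range, and some range contains only an $O(\log r/\log\kappa)$ fraction of the total size. The blocks above the range have small total rank. The blocks below it cover few entries, and we treat those entries as errors in Forster's sign-rank argument.

The ingredients have clear precedents. Splitting gates into three size classes around a lightly used range is how the wire bounds of \cite{RT00,GHKPV13} are proved. Avoiding blocks by random coloring comes from Avraham and Yehudayoff \cite{AY24}. Tolerating exceptional entries in Forster's method \cite{For02} is due to Razborov and Sherstov \cite{RS10}. What we add is a way to combine them for sign representations. Our restriction keeps all admissible entries with the same probability, so the \emph{density} of errors grows by at most a constant factor, even though the submatrix is polynomially smaller than $M$.

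\begin{problem}
Is $\spr_\pm(\IP_n)=n^{\omega(1)}$?
\end{problem}

\subsubsection{Application to Circuit Complexity}

A $\THR\circ\ETHR$ circuit applies a linear threshold gate to exact threshold gates $\mathbf 1[\langle w,z\rangle=\theta]$ \cite{HP10}. All weights are arbitrary reals, and the top gate may also read the input variables.

\begin{corollary}\label{cor:circuits}
Every $\THR\circ\ETHR$ circuit for $\IP_n$ has $\Omega(n^2/\log n)$ gates.
\end{corollary}

The best earlier gate bounds we know for this class are inherited from $\THR\circ\THR$. They are linear for Inner Product \cite{ROS94}, and $n^{3/2}/\mathrm{polylog}(n)$ for a function in $\mathsf P$ \cite{KW16}. Larger bounds are known for functions in $\mathsf E^{\mathsf{NP}}$; see \cite[Section~1.3]{Tom26}. Corollary~\ref{cor:circuits} does not give a new bound for $\THR\circ\THR$.

\subsubsection{Bounds for Spiky Rank}

\emph{Hamming distance.} We settle the question of \cite{HMRSS26} about $\HD$.

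\begin{theorem}\label{thm:hd}
Over every field, $n/4\le\spr(\HD)\le\br(\HD)\le\lceil n/2\rceil$.
\end{theorem}

The proof adds up the ranks of submatrices along a binary tree. Counting arguments of this kind are classical for depth-2 circuits \cite{AKW90,Pud94}. The same proof gives $\spr(\Disj_n)\ge n/4$. Theorem~\ref{thm:hd} has no sign analogue, since $\HD$ has constant sign-rank \cite{GHIS25}.

\medskip\noindent
\emph{Disjointness.} Let $H_n(x,y)=(-1)^{\langle x,y\rangle}$ be the Hadamard matrix. The following statement is the case $d=3$ of \cite[Theorem~B]{Tom26}. It is derived there from \cite{Ope26} and a companion preprint, under the same assumption as \eqref{eq:tomar}. We have not verified those preprints, so we state it as a hypothesis.

\begin{hypothesis}\label{hyp}
For every $n$, every real depth-3 linear circuit for $H_n$ with $s$ wires satisfies $6s(\log(3s)+1)^4\ge N^{(1+\sqrt5)/3}$.
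\end{hypothesis}

\begin{theorem}\label{thm:disj}
Under Hypothesis~\ref{hyp}, $\spr(\Disj_n)\ge\Omega(N^{\delta}/n^3)$, where $\delta=(3\sqrt5-5)/40>0.0427$.
\end{theorem}

The exponent in \eqref{eq:tomar} is $0.0405\ldots$, so the gain is modest. It comes from the fact that spiky rank bounds the number of wires at each input, and not only their total.

\subsubsection{Relations to other matrix parameters}

Boolean matrices satisfy $\br(M)\ge\Omega(\log\gamma_2(M))$ \cite{HHH23}. The corresponding inequality for spiky rank is left open in \cite{HMRSS26}. It holds, and for all bounded matrices.

\begin{theorem}\label{thm:gamma}
Every real matrix $M$ of spiky rank $r$ satisfies $\gamma_2(M)\le5^r\sqrt r\,\|M\|_\infty$.
\end{theorem}

In the other direction, \cite{HMRSS26} shows by counting that $\spr(M)\ge\Omega(\gamma_2(M)^2)$ for some Boolean $M$, and asks for an explicit example. The rows of $\HD$ have Euclidean norm $\sqrt n$, so $\gamma_2(\HD)\le\sqrt n$. By Theorem~\ref{thm:hd}, $\HD$ is such an example.

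\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sign} proves the main theorem, and Section~\ref{sec:circuits} applies it to circuits. Section~\ref{sec:exact} treats $\HD$ and $\Disj_n$. Section~\ref{sec:gamma} proves the bound on the $\gamma_2$-norm.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. For a matrix $M$, we write $\|M\|$ for the spectral norm, $\|M\|_\infty$ for the largest absolute value of an entry, and $\spar(M)$ for the number of nonzero entries. The field is $\R$ unless stated otherwise. A factorization $M=M_1\cdots M_d$ is a depth-$d$ linear circuit with $\sum_i\spar(M_i)$ wires.

\begin{definition}
A \emph{block decomposition} of $M$ is an identity $M=\sum_gu_gv_g^T$ with nonzero vectors $u_g,v_g$. Let $A_g$ and $B_g$ be the supports of $u_g$ and $v_g$. We call $A_g\times B_g$ a \emph{block}. The \emph{weight} of the decomposition is $\sum_g(|A_g|+|B_g|)$.
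\end{definition}

\begin{fact}\label{fact:weight}
Over any field, an $N\times N$ matrix of spiky rank at most $r$ has a block decomposition in which each row lies in at most $r$ sets $A_g$ and each column lies in at most $r$ sets $B_g$. Its weight is at most $2rN$.
\end{fact}

\begin{proof}
Split each spiky matrix into one term per label, and discard the zero terms. Terms with different labels use disjoint rows and disjoint columns.
\end{proof}

We use one result of Forster.

\begin{theorem}[\cite{For02}]\label{thm:forster}
Let $a_1,\dots,a_k\in\R^\rho$, with $k\ge\rho$, be such that any $\rho$ of them are linearly independent. Then there is an invertible matrix $T$ such that the unit vectors $\hat a_i=Ta_i/\|Ta_i\|_2$ satisfy $\sum_i\hat a_i\hat a_i^T=\frac k\rho I$.
\end{theorem}

\section{Explicit lower bounds for sign spiky rank}\label{sec:sign}

\subsection{Lower bound framework}

We prove a more general statement, which uses only the weight of the decomposition.

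\begin{theorem}\label{thm:frame}
Let $M\in\{0,1\}^{N\times N}$, $p\in(0,\frac12]$ and $\kappa=pN/\|M-pJ\|$. Suppose that $M$ is sign-represented by a matrix with a block decomposition of weight at most $2rN$, where $r$ is a positive integer. Put $Q=192r^2$. Then for every integer $m\ge1$,
\[
\kappa\le Q^{m+1}\,2^{4r/m}.
\]
\end{theorem}

The proof needs two lemmas. The first refines the coloring argument of \cite[Lemma~12]{AY24}.

\begin{lemma}\label{lem:restrict}
Let $\tau>0$, and let $F$ be the union of a family of rectangles $A_g\times B_g\subseteq[N]\times[N]$ with $\sum_g(|A_g|+|B_g|)\le2\tau N$. Put $q=2^{-4\tau}$. There are sets $X_0,Y_0\subseteq[N]$ of size at least $N/2$, and jointly distributed random subsets $X\subseteq X_0$ and $Y\subseteq Y_0$, such that for all $(x,y)\in X_0\times Y_0$,
\[
\Pr[(x,y)\in X\times Y]=\begin{cases}0&\text{if }(x,y)\in F,\\ q^2&\text{otherwise.}\end{cases}
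\]
\end{lemma}

\begin{proof}
Let $t(x)$ be the number of sets $A_g$ that contain $x$, and let $X_0=\{x:t(x)\le4\tau\}$. Since $\sum_xt(x)\le2\tau N$, we have $|X_0|\ge N/2$. Define $t'(y)$ and $Y_0$ in the same way from the sets $B_g$.

Choose an independent uniform bit $\xi_g$ for each rectangle. Give each $x\in X_0$ a private coin that succeeds with probability $q2^{t(x)}\le1$. Put $x$ in $X$ if its coin succeeds and $\xi_g=0$ for all $g$ with $x\in A_g$. Likewise, give each $y\in Y_0$ a private coin that succeeds with probability $q2^{t'(y)}$. Put $y$ in $Y$ if its coin succeeds and $\xi_g=1$ for all $g$ with $y\in B_g$.

The events $x\in X$ and $y\in Y$ each have probability $q$. If $(x,y)\in A_g\times B_g$ for some $g$, they require opposite values of $\xi_g$. Otherwise they depend on disjoint sets of random choices, so they are independent.
\end{proof}

The second lemma is a variant of the Razborov--Sherstov extension \cite{RS10} of Forster's bound. We need a weighted form, so we give the proof.

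\begin{lemma}\label{lem:robust}
Let $X,Y$ be nonempty, let $W\in\R^{X\times Y}$ have all entries at least $p>0$ in absolute value, and let $E\subseteq X\times Y$. Let $\rho$ be a positive integer. Suppose that a matrix $L$ of rank at most $\rho$ satisfies $W(x,y)L(x,y)>0$ for all $(x,y)\notin E$. Then
\[
\frac{p|X||Y|}{\rho}\le\|W\|\sqrt{|X||Y|}+2\sum_{(x,y)\in E}|W(x,y)|.
\]
\end{lemma}

\begin{proof}
Any row of $W$ shows that $\|W\|\ge p\sqrt{|Y|}$, which proves the claim when $|X|<\rho$. So assume $|X|\ge\rho$.

Write $L(x,y)=\langle a_x,b_y\rangle$ with $a_x,b_y\in\R^\rho$. The assumption consists of finitely many strict inequalities. After a small perturbation, we may therefore assume that every $b_y$ is nonzero and that any $\rho$ of the $a_x$ are linearly independent. Take $T$ from Theorem~\ref{thm:forster}. Let $\hat a_x$ and $\hat b_y$ be the unit vectors in the directions of $Ta_x$ and $(T^{-1})^Tb_y$, and put $\hat L(x,y)=\langle\hat a_x,\hat b_y\rangle$. Then $\hat L$ has the same sign as $W$ outside $E$, and
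\[
|\hat L(x,y)|\le1,\qquad\sum_{x,y}\hat L(x,y)^2=\sum_y\hat b_y^T\Big(\frac{|X|}{\rho}I\Big)\hat b_y=\frac{|X||Y|}\rho.
\]
Since $|W(x,y)\hat L(x,y)|\ge p\hat L(x,y)^2$ at every entry, we get
\[
\sum_{x,y}W(x,y)\hat L(x,y)\ge\frac{p|X||Y|}\rho-2\sum_{(x,y)\in E}|W(x,y)|.
\]
For the upper bound, let $\alpha_i\in\R^X$ and $\beta_i\in\R^Y$ list the $i$th coordinates of the vectors $\hat a_x$ and $\hat b_y$. Then $\sum_i\|\alpha_i\|_2^2=|X|$ and $\sum_i\|\beta_i\|_2^2=|Y|$. By Cauchy--Schwarz,
\[
\sum_{x,y}W(x,y)\hat L(x,y)=\sum_{i=1}^\rho\alpha_i^TW\beta_i\le\|W\|\sqrt{|X||Y|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
We may assume that $\kappa>Q^{m+1}$. Let $P=\sum_gu_gv_g^T$ be the given sign representation. Put $W=M-pJ$ and $\lambda=\|W\|=pN/\kappa$. The entries of $W$ are $-p$ and $1-p$. So they have absolute value at least $p$ and the same signs as the entries of $P$.

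For a set $S$ of entries, let $w(S)=\sum_{(x,y)\in S}|W(x,y)|$. Since $|W(x,y)|\le2p+W(x,y)$, every rectangle satisfies
\begin{equation}\label{eq:mixing}
w(A\times B)\le2p|A||B|+\lambda\sqrt{|A||B|}.
\end{equation}

\paragraph{Choosing a range of sizes.}
Define the \emph{size} of a block as $\sigma_g=(|A_g|+|B_g|)/(2N)$. Then $\sum_g\sigma_g\le r$ and $\sqrt{|A_g||B_g|}\le\sigma_gN$. The intervals $(Q^{-j-1},Q^{-j}]$ for $j=1,\dots,m$ are disjoint. So for some $j$, the blocks whose sizes lie in the $j$th interval have total size at most $r/m$. Fix this $j$ and put $K=Q^j$. Call a block
\[
\text{\emph{large} if }\sigma_g>\frac1K,\qquad
\text{\emph{medium} if }\frac1{KQ}<\sigma_g\le\frac1K,\qquad
\text{\emph{small} if }\sigma_g\le\frac1{KQ}.
\]
There are at most $rK$ large blocks, so the sum $L$ of their terms has rank at most $rK$. Let $F$ be the union of the medium blocks. As $K\ge Q\ge8r$,
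\begin{equation}\label{eq:medium}
|F|\le\sum_{g\text{ medium}}\sigma_g^2N^2\le\frac{rN^2}K\le\frac{N^2}8.
\end{equation}
Let $E$ be the union of the small blocks. We have $KQ\le Q^{m+1}<\kappa$, so $\lambda\le pN/(KQ)$. Hence \eqref{eq:mixing} gives
\begin{equation}\label{eq:small}
w(E)\le\sum_{g\text{ small}}\big(2p\sigma_g^2N^2+\lambda\sigma_gN\big)\le\frac{3prN^2}{KQ}.
\end{equation}

\paragraph{Avoiding the medium blocks.}
Apply Lemma~\ref{lem:restrict} to the medium blocks with $\tau=r/m$, so that $q=2^{-4r/m}$. Let $E'=E\cap(X\times Y)$. By \eqref{eq:medium},
\[
\E\big[|X||Y|\big]\ge q^2\Big(\frac{N^2}4-|F|\Big)\ge\frac{q^2N^2}8.
\]
Also $\E[w(E')]\le q^2w(E)$. Together with \eqref{eq:small}, this gives
\[
\E\Big[|X||Y|-\frac{KQ}{48pr}\,w(E')\Big]\ge\frac{q^2N^2}8-\frac{q^2N^2}{16}=\frac{q^2N^2}{16}.
\]
Fix an outcome of positive probability that attains this bound. Then $X\times Y$ is disjoint from $F$, and
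\begin{equation}\label{eq:outcome}
\sqrt{|X||Y|}\ge\frac{qN}4,\qquad
w(E')\le\frac{48pr}{KQ}|X||Y|=\frac{p|X||Y|}{4rK}.
\end{equation}

\paragraph{Treating the small blocks as errors.}
An entry of $(X\times Y)\setminus E'$ lies in no medium or small block. At such an entry $L$ equals $P$, so it has the sign of $W$. Apply Lemma~\ref{lem:robust} to the restrictions of $W$ and $L$ to $X\times Y$, with error set $E'$ and $\rho=rK$. Restriction does not increase the spectral norm, so by \eqref{eq:outcome},
\[
\frac{p|X||Y|}{rK}\le\lambda\sqrt{|X||Y|}+\frac{p|X||Y|}{2rK}.
\]
It follows that $\lambda\ge p\sqrt{|X||Y|}/(2rK)\ge pqN/(8rK)$. Therefore
\[
\kappa=\frac{pN}\lambda\le\frac{8rK}q\le Q^{m+1}2^{4r/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\spr_\pm(M)\ge1$ and $\ell=\log(192r^2)$. By Fact~\ref{fact:weight}, Theorem~\ref{thm:frame} applies. With $m=\lceil2\sqrt{r/\ell}\,\rceil$ it gives
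\[
\log\kappa\le(m+1)\ell+\frac{4r}m\le4\sqrt{r\ell}+2\ell.
\]
If $r\ge\log^2\kappa$, we are done. Otherwise $\ell=O(\log\log\kappa)$. Since $\ell=O(r)$, the right-hand side is $O(\sqrt{r\ell})$, and so $r\ge\Omega(\log^2\kappa/\log\log\kappa)$.
\end{proof}

\subsection{Inner Product}

\begin{proof}[Proof of Corollary~\ref{cor:ip}]
Take $p=\frac12$. Then $\IP_n-pJ=-\frac12H_n$. Since $H_nH_n^T=NI$, this matrix has norm $\sqrt N/2$. So Theorem~\ref{thm:main} applies with $\kappa=2^{n/2}$.
\end{proof}

\subsection{Expanders}

An $(N,d,\lambda)$-spectral expander is a $d$-regular graph on $N$ vertices whose adjacency matrix has norm at most $\lambda$ on the orthogonal complement of the all-ones vector. Centering the adjacency matrix before applying Forster's bound follows \cite{AMY16}.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Take $p=d/N\le\frac12$. The matrix $M_G-pJ$ sends the all-ones vector to zero and agrees with $M_G$ on its orthogonal complement. So its norm is at most $\lambda$, and $\kappa\ge d/\lambda$.
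\end{proof}

Thus $\spr_\pm(M_G)\ge\Omega(\log^2N/\log\log N)$ whenever $d/\lambda\ge N^{\Omega(1)}$ and $d\le N/2$. Paley graphs are an example.

\section{Connection to circuit complexity}\label{sec:circuits}

\begin{proof}[Proof of Corollary~\ref{cor:circuits}]
Suppose the circuit has $s$ bottom gates. Each of them has the form
\[
G_i(x,y)=\mathbf 1\big[\langle w_i,x\rangle=\theta_i-\langle w_i',y\rangle\big],
\]
which is a blocky matrix. The circuit accepts exactly when
\[
P(x,y)=\sum_{i=1}^sc_iG_i(x,y)+\langle w,x\rangle+\big(\langle w',y\rangle-\theta\big)
\]
is nonnegative. There are finitely many inputs, so after decreasing $\theta$ slightly, $P$ sign-represents $\IP_n$. Each of the last two summands has rank at most one. Hence $\spr_\pm(\IP_n)\le s+2$, and Corollary~\ref{cor:ip} applies.
\end{proof}

The proof works equally for bottom gates $\mathbf 1[f(x)=g(y)]$ with arbitrary functions $f$ and $g$.

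\section{Explicit lower bounds for spiky rank}\label{sec:exact}

\subsection{Lower bound framework}

Let the rows and columns of $M$ be indexed by $\{0,1\}^n$. For a binary string $\nu$ of length less than $n$, let $M_\nu$ be the submatrix formed by the rows with prefix $\nu0$ and the columns with prefix $\nu1$.

\begin{theorem}\label{thm:tree}
Over every field, $\displaystyle\spr(M)\ge\frac1{2N}\sum_\nu\rank(M_\nu)$.
\end{theorem}

\begin{proof}
Take the decomposition from Fact~\ref{fact:weight}. Say that a block $g$ \emph{meets} $\nu$ if $A_g$ contains a string with prefix $\nu0$ and $B_g$ contains a string with prefix $\nu1$. A term whose block does not meet $\nu$ vanishes on $M_\nu$. So $\rank(M_\nu)$ is at most the number of blocks that meet $\nu$.

Now fix $g$, and consider the binary tree formed by all prefixes of the strings in $A_g\cup B_g$. It has $|A_g\cup B_g|$ leaves, and hence $|A_g\cup B_g|-1$ nodes with two children. If $g$ meets $\nu$, then $\nu$ is one of these nodes. Counting the pairs $(g,\nu)$ in both ways gives
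\[
\sum_\nu\rank(M_\nu)\le\sum_g(|A_g|+|B_g|)\le2N\cdot\spr(M).\qedhere
\]
\end{proof}

If every $M_\nu$ has full rank, then the strings $\nu$ of each length contribute $N/2$ to the sum. In that case $\spr(M)\ge n/4$.

\subsection{Hamming-Distance-1}

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
The strings $\nu0x'$ and $\nu1y'$ are at distance one exactly when $x'=y'$. So every $(\HD)_\nu$ is an identity matrix, and Theorem~\ref{thm:tree} gives the lower bound.

For the upper bound, split the coordinates into $\lceil n/2\rceil$ sets of size one or two. For such a set $S$, let $B_S(x,y)=1$ if $x$ and $y$ agree outside $S$ and have different parities on $S$, and let $B_S(x,y)=0$ otherwise. This is an equality test between a function of $x$ and a function of $y$, so $B_S$ is blocky. Moreover, $\HD=\sum_SB_S$.
\end{proof}

\subsection{Disjointness}

Complementing the column indices turns $\Disj_n$ into the matrix $M(x,y)=\mathbf 1[x\le y]$, where the order is coordinatewise. Every $M_\nu$ is triangular with ones on the diagonal. So $\spr(\Disj_n)\ge n/4$ over every field.

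We turn to the conditional bound. Tomar \cite{Tom26} uses a factorization from \cite{AL25} to combine two depth-2 circuits for Disjointness into a depth-4 circuit for the Hadamard matrix. We start in the same way. We then multiply out the two middle layers, which reduces the depth to three, and we pad with extra coordinates to balance the three layers.

\begin{proof}[Proof of Theorem~\ref{thm:disj}]
Let $r=\spr(\Disj_n)\le N$. The matrix $Z(x,z)=\mathbf 1[z\le x]$ is a row permutation of $\Disj_n$. By Fact~\ref{fact:weight}, $Z=UV$, where each row of $U$ and each column of $V$ has at most $r$ nonzero entries.

Let $D$ be the diagonal matrix with $D(z,z)=(-2)^{|z|}$. Expanding $\prod_i(1-2x_iy_i)$ gives $H_n=ZDZ^T$. Thus
\[
H_n=UCU^T,\qquad\text{where }C=VDV^T.
\]
We have $\spar(U)\le rN$. The matrix $C$ is a sum of $N$ outer products, one for each column of $V$, so $\spar(C)\le r^2N$.

Put $k=\lceil\log r\rceil$ and $N'=2^{n+2k}$, so that $r^2N\le N'\le4r^2N$. Let $I$ be the identity matrix of order $2^k$. Then
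\[
H_{n+2k}=H_n\otimes H_k\otimes H_k=(U\otimes H_k\otimes I)\,(C\otimes I\otimes I)\,(U^T\otimes I\otimes H_k).
\]
This is a depth-3 circuit. Its number of wires is
\[
s\le N'\big(r2^k+r^2+r2^k\big)\le5r^2N',
\]
and in particular $\log s=O(n)$. Let $\eta=(\sqrt5-2)/3$. Hypothesis~\ref{hyp}, applied to $H_{n+2k}$, gives $O(n^4)\cdot r^2N'\ge(N')^{1+\eta}$. Hence
\[
O(n^4)\cdot r^2\ge(r^2N)^\eta,\qquad\text{that is,}\qquad r^{2-2\eta}\ge\Omega(N^\eta/n^4).
\]
The claim follows because $\eta/(2-2\eta)=(3\sqrt5-5)/40$ and $4/(2-2\eta)<3$.
\end{proof}

\section{Relation to the $\gamma_2$-norm}\label{sec:gamma}

The norm $\gamma_2(M)$ is the least $c$ such that $M(x,y)=\langle\alpha_x,\beta_y\rangle$ for vectors $\alpha_x,\beta_y$ of Euclidean norm at most $\sqrt c$. Placing the vectors of different blocks in orthogonal subspaces shows that the $\gamma_2$-norm of a block-diagonal matrix is the maximum over its blocks. We also use the following known bound.

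\begin{fact}[\cite{LMSS07}]\label{fact:john}
Every real matrix $M$ satisfies $\gamma_2(M)\le\sqrt{\rank(M)}\,\|M\|_\infty$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Write $M(x,y)=\sum_{i=1}^r\mathbf 1[a_i(x)=b_i(y)]\,u_i(x)v_i(y)$. For $S\subseteq[r]$, let $M_S$ agree with $M$ on the entries where $\{i:a_i(x)=b_i(y)\}=S$, and let it be zero elsewhere. Then $M=\sum_SM_S$.

Fix $S$. For each $i\notin S$, let $\xi_i$ assign an independent uniform bit to every label. Define
\[
X=\{x:\xi_i(a_i(x))=0\text{ for all }i\notin S\},\qquad
Y=\{y:\xi_i(b_i(y))=1\text{ for all }i\notin S\}.
\]
Let $R$ agree with $M$ on the entries of $X\times Y$ where $a_i(x)=b_i(y)$ for all $i\in S$, and let it be zero elsewhere. An entry with $a_i(x)=b_i(y)$ for some $i\notin S$ never lies in $X\times Y$. Any other entry lies in $X\times Y$ with probability $4^{-(r-|S|)}$. Therefore
\[
M_S=4^{r-|S|}\,\E[R].
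\]
Group the rows in $X$ by $(a_i(x))_{i\in S}$ and the columns in $Y$ by $(b_i(y))_{i\in S}$. This makes $R$ block diagonal. Each block is a submatrix of $M$ on which $M$ equals $\sum_{i\in S}u_iv_i^T$, so it has rank at most $r$. By Fact~\ref{fact:john}, $\gamma_2(R)\le\sqrt r\,\|M\|_\infty$. The triangle inequality now gives
\[
\gamma_2(M)\le\sum_{S\subseteq[r]}4^{r-|S|}\sqrt r\,\|M\|_\infty=5^r\sqrt r\,\|M\|_\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{HMRSS26}

\bibitem[AKW90]{AKW90}
N.~Alon, M.~Karchmer, and A.~Wigderson.
Linear circuits over GF(2).
\emph{SIAM Journal on Computing}, 19(6), 1990.

\bibitem[AL25]{AL25}
J.~Alman and B.~Li.
Kronecker powers, orthogonal vectors, and the asymptotic spectrum.
In \emph{FOCS}, 2025. arXiv:2509.14489.

\bibitem[AMY16]{AMY16}
N.~Alon, S.~Moran, and A.~Yehudayoff.
Sign rank versus VC dimension.
In \emph{COLT}, 2016.

\bibitem[AY24]{AY24}
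D.~Avraham and A.~Yehudayoff.
On blocky ranks of matrices.
\emph{Computational Complexity}, 33, 2024.

\bibitem[For02]{For02}
J.~Forster.
A linear lower bound on the unbounded error probabilistic communication complexity.
\emph{Journal of Computer and System Sciences}, 65(4), 2002.

\bibitem[GHIS25]{GHIS25}
M.~G\"o\"os, N.~Harms, V.~Imbach, and D.~Sokolov.
Sign-rank of $k$-Hamming distance is constant.
arXiv:2506.12022, 2025.

\bibitem[GHKPV13]{GHKPV13}
A.~G\'al, K.~A. Hansen, M.~Kouck\'y, P.~Pudl\'ak, and E.~Viola.
Tight bounds on computing error-correcting codes by bounded-depth circuits with arbitrary gates.
\emph{IEEE Transactions on Information Theory}, 59(10), 2013.

\bibitem[HHH23]{HHH23}
L.~Hambardzumyan, H.~Hatami, and P.~Hatami.
Dimension-free bounds and structural results in communication complexity.
\emph{Israel Journal of Mathematics}, 253(2), 2023.

\bibitem[HMRSS26]{HMRSS26}
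L.~Hambardzumyan, K.~Myasnikov, A.~Riazanov, M.~Shirley, and A.~Shraibman.
Spiky rank and its applications to rigidity and circuits.
arXiv:2602.23503, 2026.

\bibitem[HP10]{HP10}
K.~A. Hansen and V.~V. Podolskii.
Exact threshold circuits.
In \emph{CCC}, 2010.

\bibitem[KW16]{KW16}
D.~M. Kane and R.~Williams.
Super-linear gate and super-quadratic wire lower bounds for depth-two and depth-three threshold circuits.
In \emph{STOC}, 2016.

\bibitem[LMSS07]{LMSS07}
N.~Linial, S.~Mendelson, G.~Schechtman, and A.~Shraibman.
Complexity measures of sign matrices.
\emph{Combinatorica}, 27(4), 2007.

\bibitem[Ope26]{Ope26}
OpenAI.
Euclidean geometry in the asymptotic spectrum of tensors.
Preprint, 2026. Cited here as reported in \cite{Tom26}.

\bibitem[Pud94]{Pud94}
P.~Pudl\'ak.
Communication in bounded depth circuits.
\emph{Combinatorica}, 14(2), 1994.

\bibitem[ROS94]{ROS94}
V.~P. Roychowdhury, A.~Orlitsky, and K.-Y. Siu.
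Lower bounds on threshold and related circuits via communication complexity.
\emph{IEEE Transactions on Information Theory}, 40(2), 1994.

\bibitem[RS10]{RS10}
A.~A. Razborov and A.~A. Sherstov.
The sign-rank of $\mathsf{AC}^0$.
\emph{SIAM Journal on Computing}, 39(5), 2010.

\bibitem[RT00]{RT00}
J.~Radhakrishnan and A.~Ta-Shma.
Bounds for dispersers, extractors, and depth-two superconcentrators.
\emph{SIAM Journal on Discrete Mathematics}, 13(1), 2000.

\bibitem[Tom26]{Tom26}
T.~S. Tomar.
Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth.
arXiv:2612.00720, 2026.

\end{thebibliography}
\end{document}
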